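\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[A bijection for the faces of Shi arrangements]
{A bijection for the faces of Shi arrangements and other deformations of Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a bijection for the faces of all dimensions of the extended Shi arrangement of any irreducible crystallographic root system, and a formula for their number in terms of the coefficients of the highest root. The bijection comes from a rule which selects one cell of the affine Coxeter arrangement in each face of a subarrangement. We prove that the rule works if and only if the subarrangement is transitive, as the Catalan, Shi and Linial arrangements are. In type $A$, a refined rule works for every finite set of hyperplanes $x_i-x_j=m$ with $m\in\ZZ$.
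\end{abstract}

\maketitle

\section{Introduction}

A finite set of affine hyperplanes divides a real vector space $V$ into relatively open convex polyhedra, called the \textit{faces} of the arrangement. The faces of full dimension are its \textit{regions}. Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r$, viewed as a set of linear forms on $V=\RR^r$. Let $\Phi^+$ be a positive system, with simple roots $\alpha_1,\ldots,\alpha_r$ and highest root $\theta=c_1\alpha_1+\cdots+c_r\alpha_r$. Put $c_0=1$, so that $h=c_0+\cdots+c_r$ is the Coxeter number. For $k\ge1$, the \textit{extended Shi arrangement} $\cS_\Phi^k$ is formed by the hyperplanes
\[ \alpha(x)=-k+1,\ldots,k \qquad (\alpha\in\Phi^+). \]
It has $(kh+1)^r$ regions. This is due to Shi \cite{Sh1,Sh2} for $k=1$; see \cite{Th} for general $k$.

In type $A_{n-1}$, bijections between regions and parking functions were found by Pak and Stanley \cite{St} and by Athanasiadis and Linusson \cite{AL}. The latter bijection also covers the arrangements between the braid and Shi arrangements. Two problems are posed at the end of \cite{AL}: to prove bijectively the formula of Athanasiadis \cite{Ath1,Ath2} for the number of faces of each dimension, and to treat other root systems. They have since been solved separately. Levear \cite{Le} gave a bijection for faces in type $A$, and bijections for regions in other types appear in \cite{Me,Th,DM}. Our first result solves the two problems together. We write $[q]=\{1,\ldots,q\}$ and $c_I=\sum_{i\in I}c_i$.

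\begin{theorem}\label{shi}
Let $B_0,\ldots,B_r$ be disjoint subsets of $[kh+1]$ with $|B_i|=kc_i$. The faces of $\cS^k_\Phi$ of codimension $j$ are in bijection with the pairs $(g,J)$, where $g:[r]\to[kh+1]$ is a map, $J$ is a $j$-element subset of $\{0,\ldots,r\}$, and the image of $g$ meets $B_i$ for all $i\in J$. Their number is
\begin{equation}\label{count}
\sum_{|J|=j}\ \sum_{I\subseteq J}(-1)^{|I|}\,(kh+1-kc_I)^r .
\end{equation}
\end{theorem}

In type $A$ all $c_i$ equal $1$ and (\ref{count}) is the formula of Athanasiadis. We have not found the general formula in the literature. Our bijection goes first to parking functions with a set of marks, by a direct construction which is the same in all types. The passage to the maps $g$ uses a finite table that depends only on $\Phi$. We give this table in closed form for the classical types, and by a recursion for all types.

Theorem \ref{shi} rests on a result about a much larger class of arrangements. The functions $a+m$ with $a\in\Phi$ and $m\in\ZZ$ are the \textit{affine roots}. Their zero sets divide $V$ into relatively open simplices, the \textit{cells}, and those of full dimension are the \textit{alcoves}. Let $A_\circ$ be the alcove on which $0<\alpha<1$ for all $\alpha\in\Phi^+$. An affine root is \textit{positive} if it is positive on $A_\circ$. We identify each positive affine root with its zero set, and call a finite set $\cA$ of them an \textit{arrangement of type $\Phi$}.

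Let $Z$ be an intersection of two nonparallel affine root hyperplanes. The affine root hyperplanes through $Z$ cut $V$ into wedges, one of which contains $A_\circ$. We call $\cA$ \textit{transitive} if, whenever such a $Z$ lies in a hyperplane of $\cA$, at least one of the two hyperplanes bounding this wedge is in $\cA$. In type $A$ this is the notion introduced by Bernardi \cite{Be1}.

A \textit{floor} of an alcove $A$ is a positive affine root which defines a wall of $A$ and is negative on $A$. A \textit{marked alcove} is a pair $(A,J)$, where $J$ is a set of floors of $A$. It determines a cell $\sigma(A,J)$, namely the open face of the simplex $\overline A$ cut out by $J$. We call the marked alcove, and its cell, \textit{admissible} for $\cA$ if every floor $\beta$ of $A$ satisfies the following condition:
\begin{equation}\label{adm}
\begin{tabular}{l}
some element of $\cA$ is a linear combination of $J\cup\{\beta\}$\\
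in which $\beta$ has nonzero coefficient.
\end{tabular}
\end{equation}

\begin{theorem}[Main Theorem]\label{main}
Let $\cA$ be an arrangement of type $\Phi$. Send each admissible marked alcove $(A,J)$ to the face of $\cA$ containing $\sigma(A,J)$. If $\cA$ is transitive, this map is a bijection onto the set of all faces, and the image of $(A,J)$ has codimension $|J|$. If $\cA$ is not transitive, the map is not injective, even on the pairs with $J=\emptyset$.
\end{theorem}

The closest earlier results are Bernardi's, in type $A$. He gave a bijection for the regions of transitive arrangements \cite{Be1}, and one for the faces of \textit{strongly} transitive arrangements \cite{Be2}, which are those that stay transitive under all permutations of the coordinates. Condition (\ref{adm}) plays the role of his two conditions on marked trees. The Linial arrangement is transitive but not strongly transitive, so Theorem \ref{main} goes beyond \cite{Be2} already in type $A$. A different description of the Linial regions in all types was recently given by Oh \cite{Oh}.

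In type $A$ we can remove the hypothesis altogether by refining the rule.

\begin{theorem}\label{typeA}
Let $\cA$ be any finite set of hyperplanes $x_i-x_j=m$, with $m\in\ZZ$. Every face of $\cA$ contains exactly one cell which is normal in the sense of Definition \ref{normal}, and this cell has the dimension of the face. If $\cA$ is transitive, the normal cells are the admissible ones.
\end{theorem}

For regions this answers, with alcoves in place of trees, a question on non-transitive arrangements raised in \cite[\S9.3]{Be1}. See \cite{BH,CFV} for other approaches to counting their regions. We do not obtain an analogue of Theorem \ref{typeA} for the other root systems.

Theorem \ref{main} is proved in Section 2 and Theorem \ref{shi} in Section 3. Section 4 extends \cite[Thm.\ 1.2]{AL} to all root systems and all faces, and proves Theorem \ref{typeA}. In Section 5 we give a second proof of (\ref{count}), count the bounded faces and state what remains open.

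\section{The bijection}

We use two standard facts; see \cite[Ch.\ 1 and 4]{Hu}.

\smallskip
(F1) Let $\eta_0,\ldots,\eta_r$ be the affine roots which define the walls of an alcove $A$ and are positive on $A$. For a suitable numbering we have $\sum c_i\eta_i=1$. Every affine root which is positive on $A$ is a nonnegative integer combination of the $\eta_i$.

\smallskip
(F2) Let $\sigma$ be a cell, or a nonempty intersection of affine root hyperplanes. The affine roots vanishing on $\sigma$ form a finite root system $\Phi_\sigma$ of rank $\codim\sigma$. The positive ones form a positive system $\Phi_\sigma^+$, whose set of simple roots we denote by $\Delta_\sigma$. If $\sigma$ is a cell, each chamber of $\Phi_\sigma$ contains exactly one alcove with $\sigma$ in its closure, and the walls of this alcove through $\sigma$ are the walls of the chamber.

\smallskip
Evaluating $\sum c_i\eta_i=1$ on $A_\circ$ shows that an alcove has at most $r$ floors. Hence $\sigma(A,J)$ is indeed a cell, of codimension $|J|$. By (F2), each cell $\sigma$ is in the closure of a unique alcove $A(\sigma)$ on which all of $\Phi_\sigma^+$ is negative, and $\sigma\mapsto(A(\sigma),\Delta_\sigma)$ is inverse to $(A,J)\mapsto\sigma(A,J)$. Thus marked alcoves are just another name for cells.

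Transitivity says that if $Z$ has codimension two and $\cA$ meets $\Phi_Z$, then $\cA$ meets $\Delta_Z$. We first draw consequences in higher rank. Heights and supports of roots in $\Phi_\tau$ are taken with respect to $\Delta_\tau$.

\begin{lemma}\label{split}
Let $\cA$ be transitive, $\tau$ a cell and $\gamma\in\cA\cap\Phi_\tau$. Let $\varphi$ be a linear form on $\spn\Phi_\tau$ which vanishes on $\gamma$, but not on every simple root in the support of $\gamma$. Then $\cA\cap\Phi_\tau$ contains a root $\gamma'$ of smaller height than $\gamma$ with $\varphi(\gamma')\neq0$.
\end{lemma}

\begin{proof}
Let $s_1\cdots s_l$ be a reduced word for the reflection $s_\gamma$ in the Weyl group of $\Phi_\tau$, and let $\delta_i\in\Delta_\tau$ be the root of $s_i$. The positive roots made negative by $s_\gamma$ are the roots $s_1\cdots s_{i-1}\delta_i$. The $i$th of them lies in $\delta_i+\spn\{\delta_1,\ldots,\delta_{i-1}\}$, so they have the same span as $\delta_1,\ldots,\delta_l$. This span contains $\gamma$, and therefore contains the support of $\gamma$. It follows that there is $\eta\in\Phi^+_\tau$ with $-s_\gamma\eta\in\Phi_\tau^+$ and $\varphi(\eta)\ne0$.

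Let $Z$ be defined by $\gamma=\eta=0$, so that $\Phi_Z\subseteq\Phi_\tau$. The positive roots $\eta$ and $-s_\gamma\eta$ of $\Phi_Z$ are not proportional to $\gamma$, and their sum is a positive multiple of $\gamma$. So $\gamma\notin\Delta_Z$, and $\gamma$ is a combination of the two elements of $\Delta_Z$ with positive integer coefficients. By transitivity one of them, say $\gamma'$, is in $\cA$. It has smaller height than $\gamma$. Finally $\varphi(\gamma')\neq0$, because the kernel of $\varphi$ on $\spn\Phi_Z$ is $\RR\gamma$.
\end{proof}

\begin{corollary}\label{std}
Let $\cA$ be transitive and let $\tau$ be a cell.
\begin{enumerate}
\item[(a)] The span of $\cA\cap\Phi_\tau$ is spanned by a subset of $\Delta_\tau$.
\item[(b)] Let $J\subseteq\Delta_\tau$. If $\cA\cap\Phi_\tau$ has an element outside $\spn J$, then it has one whose support contains exactly one simple root outside $J$.
\end{enumerate}
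\end{corollary}

\begin{proof}
(a) By the lemma, a linear form which vanishes on $\cA\cap\Phi_\tau$ also vanishes on all simple roots in the supports of its elements. So these simple roots lie in the span of $\cA\cap\Phi_\tau$, and they clearly generate it.

(b) Take $\gamma\in\cA\cap\Phi_\tau$ outside $\spn J$ of least height. If its support had two simple roots outside $J$, some form $\varphi$ would vanish on $J$ and on $\gamma$ but not on these two. The lemma would then contradict the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\cA$ is transitive. A cell $\sigma=\sigma(A,J)$ has the dimension of the face containing it if and only if $\cA\cap\Phi_\sigma$ spans $\spn J$. By Corollary \ref{std}(a), this is equivalent to (\ref{adm}) for all $\beta\in J$. In particular, admissible cells have the dimension of their faces.

Fix a face $F$ with affine span $X$, and let $\cK$ be the set of cells in $F$ of dimension $\dim X$. All of them have $\Phi_\sigma=\Phi_X$ and $\Delta_\sigma=J:=\Delta_X$. We must show that exactly one of them is admissible. Join two cells of $\cK$ by an edge if they have a common facet. Since $F$ is convex, that facet lies in $F$, and a generic segment in $F$ shows that the graph $\cK$ is connected. Note that a cell $\tau$ in the closure of $\sigma\in\cK$ lies in $F$ if and only if $\cA\cap\Phi_\tau\subseteq\Phi_X$. Let $N(\sigma)$ be the finite set of positive affine roots which are negative on $\sigma$.

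\smallskip
\textit{Orienting the edges.} Let $\tau$ be the common facet of $\sigma,\sigma'\in\cK$. Then $\cA\cap\Phi_\tau$ spans $\spn\Phi_X$, so Corollary \ref{std}(a) gives $\Delta_\tau=J\cup\{\beta\}$ for some $\beta$. The positive roots which change sign between $\sigma$ and $\sigma'$ are those of $\Phi_\tau^+\setminus\Phi_X$, and on $X$ each of them is a positive multiple of $\beta$. Say that $\beta$ is negative on $\sigma$. Then $N(\sigma')\subsetneq N(\sigma)$, and we write $\sigma\to\sigma'$.

In this situation all of $\Phi_\tau^+$ is negative on $A(\sigma)$. So $A(\tau)=A(\sigma)$, and $\beta$ is a floor of $A(\sigma)$ outside $J$ which violates (\ref{adm}). Conversely, for any such floor $\beta$ the facet $\sigma(A(\sigma),J\cup\{\beta\})$ lies in $F$ and gives an arrow out of $\sigma$. Hence the admissible cells in $F$ are the sinks of $\cK$.

\smallskip
\textit{There is only one sink.} Suppose that $\sigma\to\sigma_1$ and $\sigma\to\sigma_2$, with corresponding floors $\beta_1\ne\beta_2$. Let $\upsilon=\sigma(A(\sigma),J\cup\{\beta_1,\beta_2\})$. Both floors violate (\ref{adm}), so Corollary \ref{std}(b) gives $\cA\cap\Phi_\upsilon\subseteq\Phi_X$. Thus $\upsilon\subseteq F$. Since $\upsilon$ has codimension two in $X$, the cells of $\cK$ around it are arranged like the sectors formed by lines through a point in the plane. All of $\Phi_\upsilon^+\setminus\Phi_X$ is negative on $\sigma$. Each of the two ways around $\upsilon$, from $\sigma$ to the opposite sector, crosses every line once. So it only removes roots from $N$ and is a directed path. Therefore some cell can be reached from both $\sigma_1$ and $\sigma_2$.

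As in Newman's lemma \cite{Ne}, induction on $|N(\sigma)|$ now shows that exactly one sink can be reached from each $\sigma\in\cK$. Adjacent cells reach the same sink and $\cK$ is connected, so the sink is unique.

\smallskip
\textit{The converse.} Suppose that $\cA$ contains a root $\gamma\in\Phi_Z$ but neither element of $\Delta_Z=\{\beta_1,\beta_2\}$. Let $\upsilon$ be a cell which is open in $Z$, and let $R$ be the region containing $A(\upsilon)$. Then $\gamma$ is negative on $R$. Starting from $A(\upsilon)$, cross the floor $\beta_i$, and keep crossing floors outside $\cA$ for as long as possible. Each step removes one root from $N$. We end at an alcove $A_i\subseteq R$ on which $\beta_i$ is positive and all of whose floors are in $\cA$. So $(A_i,\emptyset)$ is admissible. If $A_1=A_2$, then $\beta_1$ and $\beta_2$, and hence $\gamma$, would be positive on this alcove. Thus $A_1\neq A_2$.
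\end{proof}

The proof also describes the inverse map: start at any cell which is open in the given face, and follow arrows until none is left.

\begin{proposition}\label{int}
For integers $s\le1$ and $t\ge0$, the hyperplanes $\alpha(x)=m$ with $\alpha\in\Phi^+$ and $s\le m\le t$ form a transitive arrangement.
\end{proposition}

\begin{proof}
The positive affine roots outside the arrangement are $\alpha+m$ with $m>-s$ and $-\alpha+m$ with $m>t$, where $\alpha\in\Phi^+$. Suppose that $\beta_1,\beta_2$ are among them and that $\gamma=i\beta_1+j\beta_2$ is an affine root, with $i,j\ge1$. The linear part of $\gamma$ has the same sign as that of some $\beta_l$, and its constant term is at least that of $\beta_l$. So $\gamma$ is outside the arrangement too.
\end{proof}

This covers the extended Catalan, Shi and Linial arrangements, for which $(s,t)$ is $(-k,k)$, $(-k+1,k)$ and $(1,k)$ respectively.

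\vspace{0.1in}
\noindent\textbf{Example.} In type $A_2$, the Linial arrangement is $\{1-\alpha_1,1-\alpha_2,1-\theta\}$. The alcove given by $\alpha_2<0$, $\theta>1$ and $\alpha_1<2$ has floors $\beta=\alpha_2$ and $\beta'=1-\theta$. The arrangement contains $\beta'$ and $\beta+\beta'$, but not $\beta$. So the admissible markings are $\{\beta'\}$ and $\{\beta,\beta'\}$. They index a ray of the line $\theta=1$ and its endpoint.

\section{The Shi arrangements}

\textit{Parking functions.} Put $p=kh+1$ and let $\Lambda$ be the lattice of points at which all roots are integers. Following Haiman \cite{Ha}, we regard the $p^r$ elements of $\Lambda/p\Lambda$ as parking functions.

An \textit{extended base} is an image $T$ of the set $\{-\theta,\alpha_1,\ldots,\alpha_r\}$ under an element of the Weyl group. For each $T$, fix such an element and let $a_0,\ldots,a_r$ be the images of these roots, in order. Write $c_a=c_i$ if $a=a_i$. Then $\sum_{a\in T}c_aa=0$, and $a_1,\ldots,a_r$ is a basis of the root lattice. The alcoves are the translates by $\Lambda$ of the Weyl group images of $A_\circ$. Hence they are the sets
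\[ A(T,m)=\{x: a(x)>m_a \text{ for all } a\in T\},\qquad m\in\ZZ^T,\quad \sum c_am_a=-1, \]
and each alcove arises from exactly one pair $(T,m)$.

Let $\nu_a=1$ if the root $a$ is negative and $\nu_a=0$ otherwise, so that $-\nu_a<a<1-\nu_a$ on $A_\circ$. For $q\geq1$, let $D_q$ be the set of pairs $(T,d)$ with $d\in\ZZ^T$, $d_a\ge\nu_a$ for all $a$, and $\sum c_ad_a=q$. We call $a\in T$ \textit{active} if $d_a-\nu_a<k$. The next lemma is a form of Yoshinaga's Worpitzky partition \cite{Yo}.

\begin{lemma}\label{gaps}
For each $(T,d)\in D_q$ there is a unique $\lambda\in\Lambda/q\Lambda$ with $a(\lambda)\equiv d_a \pmod q$ for all $a\in T$. This defines a bijection $D_q\to\Lambda/q\Lambda$.
\end{lemma}

\begin{proof}
The congruences for $a_1,\ldots,a_r$ determine $\lambda$ and imply the one for $a_0$. For the inverse, fix $z\in A_\circ$. For $\lambda\in\Lambda$, no root is an integer at $\lambda+z$, so $(\lambda+z)/q$ lies in an alcove $A(T,m)$. Put $d_a=a(\lambda)-qm_a$. Then $\sum c_ad_a=q$, and $d_a+a(z)>0$ gives $d_a\ge\nu_a$. Adding an element of $q\Lambda$ to $\lambda$ translates the alcove and does not change $(T,d)$.

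This pair maps back to $\lambda$. Conversely, if $(T,d)\in D_q$ maps to $\lambda$, write $a(\lambda)=d_a+qm_a$. Then $\sum c_am_a=-1$ and $(\lambda+z)/q\in A(T,m)$, so the construction returns $(T,d)$.
\end{proof}

\begin{theorem}\label{park}
The faces of $\cS_\Phi^k$ of codimension $j$ are in bijection with the pairs $(\lambda,J)$, where $\lambda\in\Lambda/p\Lambda$ corresponds to $(T,d)\in D_p$ and $J$ is a set of $j$ active elements of $T$. The face indexed by $(\lambda,J)$ is the one containing the cell
\[ a(x)=k-d_a\quad (a\in J),\qquad a(x)>k-d_a\quad(a\in T\setminus J). \]
\end{theorem}

\begin{proof}
The arrangement is transitive by Proposition \ref{int}, and it consists of the affine roots with values in $(0,k)$ on $A_\circ$. A positive root as in (\ref{adm}) is a nonnegative integer combination of $J\cup\{\beta\}$, so it is at least $\beta$ on $A_\circ$. Hence a marked alcove is admissible if and only if all its floors are in $\cS^k_\Phi$.

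Write an alcove as $A(T,m)$ and put $d_a=k-m_a$, so that $\sum c_ad_a=p$. On $A_\circ$, the affine root $m_a-a$ takes values between $k-(d_a-\nu_a)-1$ and $k-(d_a-\nu_a)$. So it is a floor exactly when $d_a-\nu_a<k$, and it is a floor outside $\cS_\Phi^k$ exactly when $d_a<\nu_a$. Now apply Theorem \ref{main} and Lemma \ref{gaps}.
\end{proof}

For $j=0$ this is a version of the known correspondence between regions, minimal alcoves and parking functions \cite{Sh2,So,Th}.

\vspace{0.1in}
\noindent\textbf{Example.} In type $A_{n-1}$, view $\lambda$ as a placement of balls $1,\ldots,n$ in $p$ boxes around a circle, up to rotation. Read the balls around the circle, in decreasing order within each box. If $i$ is read just after $j$, and $d$ boxes further on, then $T$ contains $x_i-x_j$ with value $d$. For $n=4$, $k=1$ and $\lambda=(0,1,0,3)$ we read $3,1,2,4$ and get the alcove
\[ x_1-x_3>1,\quad x_2-x_1>0,\quad x_4-x_2>-1,\quad x_3-x_4>-1. \]
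The first two roots are active, so $\lambda$ accounts for four faces.

\vspace{0.1in}
\textit{From parking functions to maps.} Let $\des\pi$ be the number of descents of a permutation $\pi$ of $[r]$. Let $E_q$ be the set of pairs $(\pi,\ell)$, where $\ell=(\ell_0,\ldots,\ell_r)$ has nonnegative integer entries and $1+\des\pi+\sum\ell_i=q$. The following refines the usual proof of Worpitzky's identity by barred permutations.

\begin{lemma}\label{bars}
Let $B_0,\ldots,B_r$ be disjoint, possibly empty, subsets of $[q]$. There is an explicit bijection $g\mapsto(\pi,\ell)$ from the maps $[r]\to[q]$ to $E_q$ such that the image of $g$ meets $B_i$ if and only if $\ell_i<|B_i|$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $i$ for which the image meets $B_i$. For $i\in K$, call the least element of $B_i$ in the image \textit{special}, and let $\ell_i$ be the number of smaller elements of $B_i$. Delete these smaller elements from $[q]$, along with all $B_i$ for $i\notin K$. Let $q'$ be the number of values which remain.

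List the fibres of $g$ over the remaining values, in order, as $q'$ compartments separated by bars. Write each compartment in increasing order. The entries form a permutation $\pi$, and each descent of $\pi$ is directly followed by a bar. Erase these $\des\pi$ bars, erase the first entry of each special compartment, and replace the other entries by stars. The result is a string of $r-|K|$ stars and $q'-1-\des\pi$ bars. The stars divide the bars into $r+1-|K|$ possibly empty groups. Add their sizes, in order, to the numbers $|B_i|$ with $i\notin K$, to get the other $\ell_i$. Then $(\pi,\ell)\in E_q$.

Conversely, a pair $(\pi,\ell)\in E_q$ determines $K=\{i:\ell_i<|B_i|\}$, and $|K|\le r$ because $\sum\ell_i\ge q-r$. It then determines the remaining values, the special values and the string. Rebuild the compartments from left to right. On opening a special compartment, write the next entry of $\pi$. After writing an entry which is a descent, write a bar. Otherwise copy the next symbol of the string, a star standing for the next entry of $\pi$.

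At most $r$ entries and $q'-1$ bars get written. Suppose that $e$ entries and $b$ bars are missing when the process stops. Then $e$ is the number of unopened special compartments, so $e\le b$. Also $b$ is the number of descents among the missing entries, so $b\le\max(e-1,0)$. Hence $e=b=0$, and the two constructions are inverse to each other.
\end{proof}

Put $\cd T=\sum_{a\in T}c_a\nu_a$. A \textit{table} for $\Phi$ is a bijection from the extended bases $T$ to the pairs $(\pi,e)$, where $\pi$ is a permutation of $[r]$ and $e=(e_0,\ldots,e_r)$ has integer entries $0\le e_i<c_i$, such that
\begin{equation}\label{table}
\cd T=1+\des\pi+\sum e_i .
\end{equation}
The existence of a table is equivalent to an identity of Lam and Postnikov \cite[Thm.\ 10.1]{LP}. We construct one below. A table gives, for every $q$, a bijection
\begin{equation}\label{DE}
D_q\to E_q,\qquad (T,d)\mapsto(\pi,\ell),\quad \ell_i=c_i(d_{a_i}-\nu_{a_i})+e_i ,
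\end{equation}
whose inverse is division with remainder. The root $a_i$ is active if and only if $\ell_i<kc_i$. Combining this with Lemma \ref{bars} gives the following.

\begin{proposition}\label{words}
Let $B_0,\ldots,B_r$ be disjoint subsets of $[q]$ with $|B_i|=kc_i$. There is a bijection from $D_q$ to the maps $g:[r]\to[q]$ under which $a_i$ is active if and only if the image of $g$ meets $B_i$.
\end{proposition}

Theorem \ref{shi} follows from Theorem \ref{park} and the case $q=p$ of this proposition, with (\ref{count}) given by inclusion and exclusion. For example, when $k=1$ the numbers of regions, edges and vertices are $25,34,10$ in type $B_2$ and $49,70,22$ in type $G_2$.

\vspace{0.1in}
\textit{A table for every type.} We use the path-following idea of the involution principle \cite{GM}. Identify $\Lambda/q\Lambda$ with the maps $[r]\to[q]$ by evaluating the simple roots. Lemma \ref{gaps}, and Lemma \ref{bars} with all $B_i$ empty, then give a bijection $\Theta:D_q\to E_q$.

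Suppose that the table has been built for the values of (\ref{table}) less than $q$. Then formula (\ref{DE}) already defines a bijection $\Xi$ from the pairs in $D_q$ with $d\neq\nu$ to the pairs in $E_q$ with some $\ell_i\ge c_i$. If $\cd T=q$, apply $\Theta$ to $(T,\nu)$ and then apply $\Theta\,\Xi^{-1}$ for as long as possible. The arrows $\Theta$ and $\Xi^{-1}$ form disjoint paths and cycles on the finite set $D_q\sqcup E_q$. The paths start at the pairs $(T,\nu)$ and end at the pairs $(\pi,e)$ with all $e_i<c_i$. This extends the table to the value $q$.

\vspace{0.1in}
\textit{Tables for the classical types.} Here we take a root to be positive if it is positive at the point with $x_i=i$ for all $i$. In type $A_r$, with coordinates $x_0,\ldots,x_r$, the extended bases are
\[ \{x_{\pi_1}-x_0,\ x_{\pi_2}-x_{\pi_1},\ \ldots,\ x_0-x_{\pi_r}\}, \]
and $\cd T=1+\des\pi$. This is a table.

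In the other types, let $w=w_1\cdots w_r$ be a signed permutation and put $y_i=x_{w_i}$, where $x_{-j}=-x_j$. Let $\epsilon_i=1$ if $w_i<0$ and $\epsilon_i=0$ otherwise. An extended base consists of the roots $y_{i+1}-y_i$ for $1\le i<r$ and the two further roots shown below. Each extended base comes from exactly one $w$ satisfying the stated normalization.
\[
\begin{array}{l|l|l|l}
 & \text{further roots} & \text{normalization} & \text{digits}\\ \hline
B_r & y_1,\ -y_{r-1}-y_r & \epsilon_{r-1}=\epsilon_r & \epsilon_1,t_1,\ldots,t_{r-2}\\
C_r & 2y_1,\ -2y_r & +1\text{ occurs in }w & t_1,\ldots,t_{r-1}\\
D_r & y_1+y_2,\ -y_{r-1}-y_r & \text{both of these, }\epsilon_1=\epsilon_2 & t_2,\ldots,t_{r-2}
\end{array}
\]
The coefficient $c_a$ is $2$ for $y_1$ in type $B$ and for those $y_{i+1}-y_i$ with $t_i$ listed in the last column. It is $1$ for the other roots.

Obtain $\pi$ from $|w_1|\cdots|w_r|$ by reversing the relative order of the values within each maximal run of negative entries of $w$. The map $w\mapsto(\pi,\epsilon)$ is a bijection, and where $\epsilon_i=\epsilon_{i+1}$ the two words have the same descents. Let $u_i=1$ if $\pi_i>\pi_{i+1}$ and $u_i=0$ otherwise. Let $t_i=u_i$ if $\epsilon_i=\epsilon_{i+1}$ and $t_i=1-u_i$ otherwise. Checking the four sign patterns gives
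\[ 2\,\nu_{y_{i+1}-y_i}=u_i+t_i+\epsilon_{i+1}-\epsilon_i . \]
On summing, the $\epsilon_i$ telescope, and in each type $\cd T$ equals $1+\des\pi$ plus the sum of the listed digits. Given $\pi$, every choice of the digits in $\{0,1\}$ comes from exactly one sign vector satisfying the normalization. So taking these digits as the $e_i$ with $c_i=2$ defines a table. The statistic is a close relative of the flag descent number of \cite{ABR}.

\section{Generalizations}

\textit{Deleting hyperplanes from $\cS^k_\Phi$.} For $G\subseteq\Phi^+$, let $\cS^k_{\Phi,G}$ be obtained from $\cS^k_\Phi$ by deleting the hyperplanes $\alpha(x)=k$ with $\alpha\notin G$. For $k=1$ these are all the arrangements between the Coxeter and Shi arrangements. For $\lambda\in\Lambda/p\Lambda$, let $\Psi_\lambda$ be the root system $\{a\in\Phi: a(\lambda)\equiv0\pmod p\}$, with positive system $\Psi_\lambda\cap\Phi^+$.

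\begin{theorem}\label{graph}
The faces of $\cS^k_{\Phi,G}$ of codimension $j$ are in bijection with those pairs $(\lambda,J)$ of Theorem \ref{park} which have the following property: for each $a\in T$ with $d_a=0$, some root in $G$ is the sum of $a$ and a nonnegative integer combination of roots $b\in J$ with $d_b=k$. In particular, the regions are in bijection with the $\lambda$ for which all simple roots of $\Psi_\lambda$ are in $G$.
\end{theorem}

\begin{proof}
The arrangement contains every positive affine root with constant term less than $k$, and none with constant term greater than $k$. Since $2k>k$, it is transitive. A marked alcove admissible for it is admissible for $\cS^k_\Phi$, and so comes from a pair $(\lambda,J)$.

The floor attached to an active root $a$ is $k-d_a-a$. If $d_a>0$, it is in the arrangement and (\ref{adm}) holds. If $d_a=0$, a root as in (\ref{adm}) must have constant term $k$. So it involves this floor with coefficient $1$, and otherwise only floors with $d_b=k$. Such a root belongs to the arrangement exactly when it equals $k-\alpha$ with $\alpha\in G$. Theorem \ref{main} now gives the first statement.

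In the proof of Lemma \ref{gaps}, the alcove containing $(\lambda+z)/p$ has $\lambda/p$ in its closure, and its walls through $\lambda/p$ are those with $d_a=0$. By (F2), these $a$ are the simple roots of $\Psi_\lambda$.
\end{proof}

In type $A$, the simple roots of $\Psi_\lambda$ are the $x_i-x_j$ for which $j$ is the next larger ball in the box of $i$. So for $k=1$ the last statement is that of \cite[Thm.\ 1.2]{AL}, though the underlying bijection is different.

\vspace{0.1in}
\textit{Arbitrary arrangements of type $A$.} Let $V=\RR^n/\RR(1,\ldots,1)$, and extend the coordinates to all integer indices by $x_{u+n}=x_u-1$. The positive affine roots are the $x_u-x_v$ with $u<v$ and $u\not\equiv v\pmod n$. An arrangement $\cA$ is encoded by the graph $\Gamma$ on $\ZZ$ in which $u<v$ are adjacent when $x_u-x_v\in\cA$.

A point $x$ partitions $\ZZ$ into finite \textit{blocks}, on which $x_u$ is constant. List the blocks by decreasing value of $x_u$. This identifies the cells with the \textit{periodic lists}, that is, the doubly infinite ordered partitions of $\ZZ$ into finite blocks in which translation by $n$ moves every block forward by the same number $d\geq1$ of places. The dimension of the cell is $d-1$. We call the least element of a block its \textit{key}.

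\begin{definition}\label{normal}
A periodic list, or its cell, is \textit{normal} for $\cA$ if every block $B$ satisfies the following two conditions.
\begin{enumerate}
\item[(i)] The subgraph of $\Gamma$ induced on $B$ is connected.
\item[(ii)] If some later block has a smaller key than $B$, and $C$ is the first such block, then $\Gamma$ has an edge from $B$ to a block which is after $B$ but not after $C$.
\end{enumerate}
\end{definition}

Condition (ii) is a periodic version of the lexicographic normal form of Anisimov and Knuth \cite{AK} for words in partially commuting letters.

\begin{proof}[Proof of Theorem \ref{typeA}]
Condition (i) says that the cell has the dimension of the face containing it. Fix a face $F$. All cells which are open in $F$ have the same blocks. Draw an arrow $B\to C$ if $\Gamma$ joins these two blocks and the coordinates in $B$ exceed those in $C$ on $F$. The cells which are open in $F$ are then the periodic lists of these blocks in which all arrows point forward.

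At least one such list exists, and keys tend to $+\infty$ along it. So among the blocks reachable from $B$ by arrows, $B$ included, there is one of least key. Call it $\mu(B)$. Since $\mu(B+n)=\mu(B)+n$, the fibres of $\mu$ are finite. The key of $\mu$ does not decrease along arrows. A nonempty fibre $\mu^{-1}(R)$ contains $R$, and each of its blocks has a path to $R$ inside the fibre.

\smallskip
\textit{Existence.} List the fibres $\mu^{-1}(R)$ by increasing key of $R$. Order each fibre from right to left as follows. Call an unplaced block \textit{available} if it has no arrow to another unplaced block of the fibre, and always place the available block of largest key. This gives a periodic list with all arrows forward.

The block $R$ comes last in its fibre, and has the least key in this fibre and all later ones. So in (ii) the blocks $B$ and $C$ are in the same fibre. If the required edge were missing, $B$ would have been available when $C$ was placed, and would have been preferred to it. Hence the list is normal.

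\smallskip
\textit{Uniqueness.} Consider a normal list in $F$ and a block $B$. Let $R$ be the block of least key from $B$ onward. If $B\ne R$, then (ii) gives an arrow from $B$ to a later block which is not after $R$. Iterating, we find $\mu(B)=R$. So the fibres are intervals of the list, and they occur by increasing key of $R$.

Suppose that the order in some fibre is not the one constructed above. At the rightmost difference the list has a block $C$ where the construction places a block $B$. Both are available at that step, so $C$ has the smaller key. In the list, $B$ precedes $C$ and has no arrow to any block up to and including $C$. This contradicts (ii).

\smallskip
\textit{Comparison with admissibility.} The alcove $A(\sigma)$ is obtained by writing each block of $\sigma$ in decreasing order. Its floors are the descents of the resulting sequence, and the marked floors are those inside blocks. Let $\sigma$ be normal. Then (i) gives (\ref{adm}) for the marked floors. An unmarked floor lies between consecutive blocks $B,C$ with $\min B>\max C$. By (ii) there is an edge between $B$ and $C$, which gives (\ref{adm}). So normal cells are admissible. If $\cA$ is transitive, each face has only one admissible cell, and the two notions agree.
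\end{proof}

Since normal cells are admissible, the faces of \textit{every} subarrangement of $\cS^k_\Phi$ in type $A$ are indexed by an explicit subset of the pairs $(\lambda,J)$ of Theorem \ref{park}.

\vspace{0.1in}
\noindent\textbf{Example.} Let $n=3$, and let $\cA$ consist of the single hyperplane $x_1=x_3$. It is not transitive. The region $x_3>x_1$ contains exactly two admissible alcoves, with lists $\ldots,2,3,1,5,6,4,\ldots$ and $\ldots,3,1,2,6,4,5,\ldots$. The first violates (ii) at the block $\{2\}$. The second is normal.

\section{Remarks and open problems}

1. Lemma \ref{gaps} also gives the Whitney polynomial of $\cS=\cS_\Phi^k$, without the use of Theorem \ref{main}. For a flat $X$ of $\cS$, let $\chi(\cS^X,q)$ be the characteristic polynomial of the restriction to $X$.

\begin{theorem}\label{whit}
Summing over the flats $X$ of $\cS$ and the subsets $J$ of $\{0,\ldots,r\}$, we have
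\[ \sum_X t^{\codim X}\chi(\cS^X,q)=\sum_J t^{|J|}\sum_{I\subseteq J}(-1)^{|J|-|I|}(q-kh+kc_I)^r . \]
\end{theorem}

\begin{proof}
It suffices to take for $q$ a large prime. By the finite field method \cite{Ath1}, $\chi(\cS^X,q)$ counts the points of $\Lambda/q\Lambda$ which lie in the reduction of $X$ and of no smaller flat. So the left side is $\sum_\lambda t^{\rho(\lambda)}$, where $\rho(\lambda)$ is the rank of the set of hyperplanes passing through $-\lambda$ modulo $q$.

Use the notation of the proof of Lemma \ref{gaps}. These hyperplanes correspond to the roots $b\in\Phi$ with $b(\lambda+z)\in(0,k)+q\ZZ$. Such $b$ are the linear parts of the affine roots with value in $(0,k/q)$ at the point $(\lambda+z)/q$. At this point the wall root $a-m_a$ has value $(d_a+a(z))/q$, which is less than $k/q$ exactly when $a$ is active. By (F1), the roots $b$ therefore have the same span as the active roots. At most $r$ roots are active, since $q>kh$, so they are linearly independent. Thus $\rho(\lambda)$ is the number of active roots.

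By Proposition \ref{words}, the left side counts the maps $[r]\to[q]$ according to the number of sets $B_i$ that they meet. So does the right side, by inclusion and exclusion.
\end{proof}

By Zaslavsky's theorem \cite{Za}, the restriction $\cS^X$ has $(-1)^{\dim X}\chi(\cS^X,-1)$ regions, of which $(-1)^{\dim X}\chi(\cS^X,1)$ are bounded. Setting $q=-1$ gives a second proof of (\ref{count}). Setting $q=1$ shows that the number of \textit{bounded} faces of codimension $j$ is
\[ \sum_{|J|=j}\ \sum_{I\subseteq J}(-1)^{|I|}(kh-1-kc_I)^r . \]

\vspace{0.1in}
2. For the five exceptional root systems we have only the recursive table. There are $|W|/f$ extended bases, where $W$ is the Weyl group and $f$ is the index of connection. So a direct table valid in all types would give a direct bijective proof of Weyl's formula $|W|=f\cdot r!\,c_1\cdots c_r$. We do not know of one.

\vspace{0.1in}
3. Is there an analogue of Definition \ref{normal} for non-transitive arrangements of the other types? Unlike (\ref{adm}), such a rule must break some symmetry. In the last example of Section 4, the map $(x_1,x_2,x_3)\mapsto(-x_3,-x_2,-x_1)$ preserves $\cA$ and $A_\circ$ but exchanges the two admissible alcoves. Hence no rule which selects an admissible alcove in each region of every arrangement can be invariant under the symmetries of $A_\circ$.

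\end{document}
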